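\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\lk}{\langle k\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}

\title{Super-polynomial stability of KAM tori\\ for the nonlinear wave equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract}: {\it Solutions of the cubic wave equation that start $\delta$-close to a typical KAM torus in the energy space are shown to stay $2\delta$-close for a time longer than every power of $1/\delta$. This holds with a Fourier multiplier, and also for a fixed mass with no external parameters. With a multiplier, the same torus is stable for time $\delta^{-\mathcal M}$ in $H^p\times H^{p-1}$ whenever $p\geq600\mathcal M+1$.}

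\section{Introduction and main results}

We study the nonlinear wave equations
\begin{align}
u_{tt}&=u_{xx}-(m+M_\xi)u+\ve u^3,&& m\geq0,\label{mult}\\
u_{tt}&=u_{xx}-mu\pm u^3,&& m>0,\label{kg}
\end{align}
with $u(t,0)=u(t,\pi)=0$. Here $M_\xi\sin jx=\xi_j\sin jx$, and $\xi$ lies in $\Pi=\prod_{j\geq1}[1/j,2/j]$, which carries the uniform product probability $\Meas$. Invariant tori for such equations were found by Kuksin \cite{K} and Wayne \cite{W}, and for (\ref{kg}) by P\"oschel \cite{P}.

How long does a solution at distance $\delta$ from such a torus remain near it? Cong, Gao and Liu \cite{CGL}, building on \cite{BG,CLY}, obtained for (\ref{mult}) the time $\delta^{-\mathcal M}$ in $H^p$, provided that
\begin{equation}\label{old}
\mathcal M\leq C(\ve)\qquad\mbox{and}\qquad p\geq24(\mathcal M+7)^4+1.
\end{equation}
The theory has since been extended to Schr\"odinger equations on $\mathbb T^d$, under restrictions of the same form \cite{HSY}, and to derivative nonlinearities \cite{HXY}. Without external parameters there are results near finite gap tori of integrable equations \cite{MP,KM,Hu}; the time in \cite{MP} is $\delta^{-2}$. In the energy space, Bernier and Gr\'ebert \cite{BeG} proved that the low actions of solutions near $u=0$ are almost conserved. We know of no earlier stability result for KAM tori of (\ref{mult}) or (\ref{kg}) that holds for all $\mathcal M$ in one Sobolev space.

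In this paper we remove both restrictions (\ref{old}) by working in the energy space, and then we remove the external parameters. Let $\phi_j=\sqrt{2/\pi}\sin jx$ and $\lambda_j=\sqrt{j^2+m+\xi_j}$, with $\xi=0$ for (\ref{kg}). For $p\geq1$ let $X^p$ be the space of pairs $(u,v)=\sum(u_j,v_j)\phi_j$ with
$$\|(u,v)\|_{X^p}^2=\sum_{j\geq1}\left(\lambda_j^{2p}u_j^2+\lambda_j^{2p-2}v_j^2\right)<\infty,$$
and let $d_p$ be its distance. Thus $X^1=H^1_0\times L^2$. Fix a set $J$ of $n\geq1$ positive integers. For $I\in\R_+^J=(0,\infty)^J$ the linear equation has the invariant torus
$$\mathcal T^0_I=\{\lambda_j^2u_j^2+v_j^2=2\lambda_jI_j\ (j\in J),\quad u_j=v_j=0\ (j\notin J)\}.$$
We call a torus $\mathcal T$ {\it stable in $X^p$ for time $T(\delta)$ with constant $K$} if, for all sufficiently small $\delta>0$, every solution with $d_p((u,u_t)(0),\mathcal T)\leq\delta$ exists and satisfies
$$d_p((u,u_t)(t),\mathcal T)\leq K\delta\qquad\mbox{for all }|t|\leq T(\delta).$$

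\begin{thm}\label{A}
Fix $m\geq0$, $J$ and $I\in\R_+^J$. For every sufficiently small $\ve\neq0$ there is a set $\tilde\Pi\subset\Pi$ with $\Meas\tilde\Pi\geq1-C|\ve|^{1/50}$ such that, for $\xi\in\tilde\Pi$, equation (\ref{mult}) has a linearly stable KAM torus $\mathcal T_\xi\subset\bigcap_pX^p$ within $X^1$-distance $C|\ve|^{1/2}$ of $\mathcal T_I^0$. Moreover:

(1) $\mathcal T_\xi$ is stable in $X^1$ for time $\delta^{-\frac15\log\log(1/\delta)}$ with constant $2$;

(2) for every $p>1$, $\mathcal T_\xi$ is stable in $X^p$ for time $\delta^{-(p-1)/600}$ with constant $1+C_p|\ve|^{1/2}$.
\end{thm}

For (\ref{kg}) put
\begin{equation}\label{twist}
A_{ij}=\mp\frac3{8\pi}\frac{4-\delta_{ij}}{\lambda_i\lambda_j},\qquad A=(A_{ij})_{i,j\in J},\qquad\lambda_J=(\lambda_j)_{j\in J}.
\end{equation}

\begin{thm}\label{B}
Fix $m>0$ and $J$. If $n\geq2$, assume that $\lambda_i/\lambda_j$ is irrational for some $i,j\in J$. If $n=1$, assume that $m$ is transcendental. Then there is a set $\mathcal E\subset\R_+^J$, of relative density one at the origin, with the following property. For $I\in\mathcal E$, equation (\ref{kg}) has a linearly stable KAM torus $\mathcal T_I$ with frequency $\lambda_J+AI$, within $X^1$-distance $|I|^{2/3}$ of $\mathcal T^0_I$. For every $\mathcal M\geq0$, this torus is stable in $X^1$ for time $\delta^{-\mathcal M}$ with constant $2$.
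\end{thm}

\begin{rem}
The threshold for $\ve$, the sets $\tilde\Pi,\mathcal E$ and the tori do not depend on $\mathcal M$ or $p$. If $\ve$ is small in terms of $p$, as in \cite{CGL}, the constant in (2) is below $2$. So (2) contains the theorem of \cite{CGL}, with distances taken for the pair $(u,u_t)$. For $n\geq2$, Theorem \ref{B} covers every irrational $m$, and also, for example, $m=1$ with $J\supset\{1,2\}$.
\end{rem}

\begin{rem}
We do not decide whether all powers $\delta^{-\mathcal M}$ can be reached for one fixed $p>1$. Theorem \ref{B} concerns only $X^1$, and it gives no explicit super-polynomial rate.
\end{rem}

The proofs rest on two ideas. First, if the $n$ tangential actions are almost conserved, then conservation of energy controls all normal modes in $X^1$. So only divisors that involve the tangential frequencies matter. These can be bounded below uniformly in the normal indices, because the normal frequencies approach integers. This adapts the strong non-resonance of \cite{BeG} to a torus.

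Second, for (\ref{kg}) we must exclude resonances of all orders at a fixed amplitude, which no finite expansion in the amplitude can do. We continue the frequencies holomorphically along complex lines with rational directions. By Privalov's theorem and the Efron--Stein inequality, a resonance that holds on a sizeable set then spreads down to zero amplitude, where it is impossible.

Privalov's theorem was used in one-frequency small divisor problems in \cite{MS,CMS}. We also borrow the Diophantine condition of \cite{Bo}, a weak form of the T\"oplitz properties of \cite{EK,BBP}, and the description of the Cantor set by the final frequencies \cite{BB}. A linear relation between $p$ and $\mathcal M$ was obtained in \cite{BMP} for the zero solution of the Schr\"odinger equation.

The norms are defined in \S2. In \S3 we construct two normal forms and derive an abstract stability theorem. Theorems \ref{A} and \ref{B} are proved in \S4 and \S5. The properties of the norms are proved in \S6.

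\section{Definition of the norms of a Hamiltonian}

Let $\mathcal Z=\{a\in\Z\setminus\{0\}:|a|\notin J\}$. The variables are $\theta\in\mathbb C^n/2\pi\Z^n$, $y\in\mathbb C^n$ and $w=(w_a)_{a\in\mathcal Z}\in h^p$, where $\|w\|_p^2=\sum|a|^{2p}|w_a|^2$. A point is real if $\theta,y$ are real and $w_{-a}=\bar w_a$. A Hamiltonian is real if it is real at real points. We write $|\cdot|$ for the $\ell^1$ norm of integer vectors and for the sup norm of other vectors, and $\lk=1+|k|$. With $\partial_a=\partial/\partial w_a$, set
$$X_F=\Big(F_y,-F_\theta,\big(\tfrac\ii a\partial_{-a}F\big)_a\Big),\qquad
\{F,G\}=F_\theta\cdot G_y-F_y\cdot G_\theta+\sum_a\frac\ii a\,\partial_aF\,\partial_{-a}G.$$
The time-one flow of $X_\chi$ is $X^1_\chi$, and $\ad_\chi F=\{F,\chi\}$.

We consider series
$$F=\sum_{k,\alpha,d}\ \sum_{\ba\in\mathcal Z^d}F_{k\alpha\ba}\,e^{\ii k\cdot\theta}y^\alpha w_{a_1}\cdots w_{a_d}$$
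with coefficients symmetric in $\ba$. The inner sum is a {\it block}, of {\it degree} $d$ and {\it weight} $q=2|\alpha|+d$. To a monomial we attach $\ell=\sum_i\operatorname{sgn}(a_i)e_{|a_i|}$, where the $e_j$ are the unit vectors. The letter $\ell$ always denotes a finitely supported integer vector indexed by $j\notin J$. If
\begin{equation}\label{N}
N=\omega\cdot y+\sum_{j\notin J}j\Omega_jw_jw_{-j},\qquad\Omega_j=O(j),
\end{equation}
then $\{\cdot,N\}$ multiplies a monomial by $\ii D$, where $D=k\cdot\omega+\ell\cdot\Omega$ is its {\it divisor}.

Let $\mathcal C$ be the class of series all of whose blocks have weight at least $3$ and $(|\alpha|,d)\neq(1,1)$. The bracket of blocks of weights $q,q'$ has weight $q+q'-2$, so $\mathcal C$ is closed under brackets.

\begin{defn}
Let $g(l)=e^{-|l|}(1+|l|)^{-2}$ and
$$W(\ba)=\sum_{\sigma\in\{\pm1\}^d}g(\sigma\cdot\ba),\qquad V(\ba)=\prod_{i=1}^d8|a_i|.$$
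For $s\geq0$ and $r>0$ define
$$\|F\|_{s,r}=\sum_{k,\alpha,d}e^{s(|k|+q)}r^{q-2}\sup_\ba\frac{|F_{k\alpha\ba}|}{W(\ba)},\qquad
|F|_{s,r}=\sum_{k,\alpha,d}e^{s(|k|+q)}r^{q}\sup_\ba\frac{|F_{k\alpha\ba}|}{V(\ba)}.$$
With $\Delta_j=\partial_j\partial_{-j}$, and $i,j$ ranging over the positive elements of $\mathcal Z$, define
$$\tn F_{s,r}=\|F\|_{s,r}+\sup_{i>j}\,j\,|\Delta_iF-\Delta_jF|_{s,r}.$$
\end{defn}

Two properties of $\|\cdot\|$ and $\tn\cdot$ follow from the definition.

(a) If each monomial is multiplied by a factor of modulus at most $B$ that depends only on $(k,\ell,\alpha,d)$, the norms grow by at most the factor $B$. Indeed, inserting $w_jw_{-j}$ does not change $\ell$.

(b) Replacing $r$ by $r'$ multiplies the norms by at most $(r'/r)^{q-2}$, if $r'\leq r$ and all weights are at least $q$, or if $r'\geq r$ and all weights are at most $q$.

\begin{defn}
For corrections of the normal frequencies put
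$$|\Omega|_*=\sup_jj|\Omega_j|+\sup_{i>j}j\,|i\Omega_i-j\Omega_j|.$$
For objects that depend on a parameter, a superscript $\gamma$ on a norm means the supremum plus $\gamma$ times the Lipschitz constant.
\end{defn}

Since $j^{-2}\leq2(1/j-1/i)$ for $i>j$, we have
\begin{equation}\label{diff}
|\Omega_i-\Omega_j|\leq2|\Omega|_*\,|1/i-1/j|.
\end{equation}
This inequality is the purpose of the second term in $\tn\cdot$.

\begin{defn}
A transformation of size $\kappa$ at radius $r$ is a finite or countable composition of maps $X^1_{\chi_\nu}$, with $\chi_\nu$ real and $\sum\|\chi_\nu\|_{1,r}\leq\kappa$.
\end{defn}

For small $\kappa$ such maps are symplectic and analytic in every $h^p$, by Lemma \ref{flow}.

\section{The abstract results}

Put $\tau=100n$. We use the Melnikov conditions
\begin{equation}\label{mel}
|k\cdot\omega+\ell\cdot\Omega|\geq\gamma\lk^{-\tau}\qquad\mbox{for }(k,\ell)\neq0,\ |\ell|\leq2.
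\end{equation}
The first theorem is of a standard kind. We prove it because we need complex frequencies and the norm $|\cdot|_*$.

\begin{thm}\label{kam}(Normal form of order 2)
Let $H=N+P$ depend on $\xi\in\mathcal O$, a subset of a complex Banach space. Suppose that the complex functions $\omega_i,\Omega_j$ have Lipschitz constants at most $L$, and that $\tn P^\gamma_{4,r}\leq\kappa\gamma$, with $\kappa$ small in terms of $n,L$. Then there are functions $\breve\omega,\breve\Omega$ on all of $\mathcal O$, real where $H$ is real, with
\begin{equation}\label{freq}
|\breve\omega-\omega|^\gamma+|\breve\Omega-\Omega|_*^\gamma\leq C\kappa\gamma,\qquad C=C(n,L).
\end{equation}
At every $\xi$ where $(\breve\omega,\breve\Omega)$ satisfies (\ref{mel}), the following hold.

(1) Let $H(\xi)$ be real and $r_1\geq r$. Suppose that the conditions (\ref{mel}) with $|\ell|=1$ hold with a constant $\gamma_1\geq\gamma$, and that $\kappa'=\kappa(1+\frac{r_1\gamma}{r\gamma_1})$ is small. Then a transformation $\Psi$ of size $C\kappa'$ at radius $r_1$ gives
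$$H\circ\Psi={\rm const}+\breve N+\breve P,\qquad\breve P\in\mathcal C,\qquad\|\breve P\|_{2,r}<\infty,$$
where $\breve N$ has frequencies $\breve\omega,\breve\Omega$.

(2) If $\mathcal O\subset\mathbb C^n$ is open and the coefficients of $H$ are holomorphic, then $\breve\omega$ and each $\breve\Omega_j$ are complex differentiable at $\xi$.

(3) If the theorem is also applied to the same series $H$ with other $r,\mathcal O$, the same $L$ and a smaller $\gamma$, it gives the same values $\breve\omega(\xi),\breve\Omega(\xi)$.
\end{thm}

\begin{proof}
{\it One step.} Split $P=P^{lo}+P^{hi}$ into weights $\leq2$ and $\geq3$, and let $K\geq1$. For $Q$ of weight $\leq2$ write $Q=[Q]+Q'+Q^>$, where $[Q]$ is the part with $(k,\ell)=0$ and $Q^>$ is the part with $|k|>K$. Up to a constant, $[Q]$ has the form (\ref{N}), and the norms $|\cdot|,|\cdot|_*$ of its frequencies are at most $C\tn Q$.

Let $TQ$ be obtained by multiplying each monomial of $Q'$ by $-\ii\psi_k(D)$, where
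$$\psi_k(D)=\bar D/\max(|D|,\eta_k)^2,\qquad\eta_k=\tfrac14\gamma\lk^{-\tau}.$$
On $\mathbb C$ we have $|\psi_k|\leq\eta_k^{-1}$ and $\Lip\psi_k\leq\eta_k^{-2}$. By (a), $\tn{TQ}^\gamma\leq C\gamma^{-1}K^{2\tau+1}\tn Q^\gamma$. Define $\chi$ and $Q$ by
$$\chi=TQ,\qquad Q=P^{lo}+\{P^{hi},\chi\}^{lo}.$$
A bracket with $P^{hi}$ raises the weight, so this system is solved successively in weights $0,1,2$. Put $N_+=N+[Q]$, dropping the constant, and
\begin{equation}\label{Pplus}
P_+=P^{hi}+\{P^{hi},\chi\}^{hi}+Q^>+\{P^{lo},\chi\}+\sum_{l\geq2}\frac{\ad_\chi^lP-\ad_\chi^{l-1}Q'}{l!}.
\end{equation}
These definitions make sense on all of $\mathcal O$ and preserve reality. Where all divisors used satisfy $|D|\geq\eta_k$, we have $\psi_k(D)=1/D$ and $\{N,\chi\}=-Q'$. There $N_+ +P_+$ equals $e^{\ad_\chi}H$ up to a constant.

{\it Iteration.} Take $s_\nu=3+2^{-\nu}$ and $K_\nu=4^\nu K_0$, and keep $r$ fixed. Suppose that $\tn{P_\nu^{hi}}^\gamma_{s_\nu,r}\leq\gamma$, that $\tn{P_\nu^{lo}}^\gamma_{s_\nu,r}\leq\gamma\epsilon_\nu$, and that the frequencies have Lipschitz constants at most $L+1$. Lemmas \ref{bracket} and \ref{lie} give constants $b,C$, depending only on $n,L$, such that the following holds if $CK_\nu^b\epsilon_\nu\leq1$.

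At $s=s_\nu-2^{-\nu-2}$, both $\chi_\nu$ and $Q_\nu/\gamma$ have norm at most $CK_\nu^b\epsilon_\nu$. At $s=s_{\nu+1}$, the second term of (\ref{Pplus}) has norm at most $C\gamma K_\nu^b\epsilon_\nu$. The last three terms, which contain $P^{lo}_{\nu+1}$, have total norm at most
$$C\gamma K_\nu^b\epsilon_\nu\big(e^{-K_02^{\nu-2}}+\epsilon_\nu\big).$$

Let $\vartheta=4^{-b-\tau-2}$. Choose $K_0$ so that $CK_\nu^be^{-K_02^{\nu-2}}\leq\vartheta/2$ for all $\nu$. For small $\kappa$ we can then take $\epsilon_\nu=\vartheta^\nu\kappa$. The increments of $P^{hi}$ and of the frequencies are $O(\kappa\gamma K_\nu^{-\tau-2})$, so the induction closes and (\ref{freq}) follows.

Suppose that the limit frequencies satisfy (\ref{mel}) at $\xi$. By the bound on the increments, every divisor used at any step satisfies $|D|\geq2\eta_k$ at $\xi$. So the iteration at $\xi$ does not involve $\gamma$, $r$ or $\mathcal O$, which proves (3).

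For each $\nu$, the divisors of the first $\nu$ steps satisfy $|D|\geq\eta_k$ in a neighborhood of $\xi$. In case (2), the frequencies of $N_\nu$ are therefore holomorphic near $\xi$. They converge in the Lipschitz norm, and such convergence preserves complex differentiability at a point. This proves (2).

In case (1), Lemma \ref{flow} lets us pass to the limit. We get $\breve N+P_\infty$, where $P_\infty$ has weights $\geq3$ and $\|P_\infty\|_{3,r}\leq C\kappa\gamma$. By (b), $\sum\|\chi_\nu\|_{1,r_1}\leq C\kappa$. Divide the monomials of $P_\infty$ with $|\alpha|=d=1$ by $\ii D$. This gives $\chi_*$, of weight $3$, with $\|\chi_*\|_{5/2,r}\leq C\kappa\gamma/\gamma_1$, and so $\|\chi_*\|_{1,r_1}\leq C\kappa'$. Its flow removes these monomials and creates only terms of weight $\geq4$.
\end{proof}

In case (1) the torus $y=0$, $w=0$ is invariant. It is linearly stable, since the linearized equations for $(y,w)$ are $\dot y=0$, $\dot w_j=\ii\breve\Omega_jw_j$. For the rest of this section we drop the accents and fix a real Hamiltonian
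$$H=N+P,\qquad P\in\mathcal C,\qquad\|P\|_{2,r}<\infty,\qquad cj\leq\Omega_j\leq Cj.$$
Constants may depend on $H$.

\begin{thm}\label{nf}(Partial normal form)
For small $\rho>0$ there is a transformation $\Phi$ of size $C\rho^{1/2}$ at radius $\rho$, with generators in $\mathcal C$, such that $H\circ\Phi=N+Z+R$. Here $Z,R\in\mathcal C$, every monomial of $Z$ has $|D|\leq\rho^{1/2}$, and
$$\|Z\|_{1,\rho}\leq C\rho,\qquad\|R\|_{1,\rho}\leq2^{-\rho^{-1/5}}.$$
\end{thm}

\begin{proof}
Let $\nu_*=\lceil\rho^{-1/5}\rceil$, $Z_0=0$ and $R_0=P$. By (b), $\|R_0\|_{2,\rho}\leq C_1\rho$. Suppose that we have reached $N+Z_\nu+R_\nu$, with $\|Z_\nu\|\leq2C_1\rho(1-2^{-\nu})$ and $\|R_\nu\|\leq2^{-\nu}C_1\rho$ at $s=2-\nu/\nu_*$.

Let $S$ be the part of $R_\nu$ with $|D|>\rho^{1/2}$. Solve $\{N,\chi\}=-S$, so that $\|\chi\|\leq\rho^{-1/2}\|R_\nu\|$. The flow of $\chi$ gives $Z_{\nu+1}=Z_\nu+R_\nu-S$ and
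$$R_{\nu+1}=\sum_{l\geq1}\frac{\ad_\chi^l(Z_\nu+R_\nu)}{l!}-\sum_{l\geq1}\frac{\ad^l_\chi S}{(l+1)!}.$$
By Lemma \ref{lie}, $\|R_{\nu+1}\|\leq C\nu_*^2\rho^{1/2}\|R_\nu\|\leq\frac12\|R_\nu\|$, with the left side taken at the next value of $s$. Stop after $\nu_*$ steps.
\end{proof}

Let $\mathcal N_p(w)^2=\sum_a|a|\,\Omega_{|a|}^{2p-1}|w_a|^2$; the norm $\mathcal N_p$ is equivalent to $\|\cdot\|_p$. We use two non-resonance conditions:
\begin{align}
|k\cdot\omega+\ell\cdot\Omega|&>\delta^{1/6}&&\mbox{for }0<|k|\leq\log^2\delta,\ |\ell|\leq d_0;\label{nr1}\\
|\ell(\ba)\cdot\Omega|&\geq c_d\prod_{i\geq3}|a_i|^{-100}&&\mbox{for all }d\mbox{ and }|a_1|\geq\dots\geq|a_d|,\ \ell(\ba)\neq0.\label{nr2}
\end{align}

\begin{thm}\label{stab}(Long time stability)
Assume one of the following.

(1) $p=1$. For all small $\delta$, (\ref{nr1}) holds with an integer $d_0=d_0(\delta)\in[6,|\log\delta|]$. Put $T=\delta^{3-d_0/2}$.

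(2) $p>1$. Condition (\ref{nr2}) holds with constants $c_d>0$, and for each fixed $d_0$, (\ref{nr1}) holds for small $\delta$. Put $T=\delta^{-(p-1)/600}$.

Fix $K\geq1$. Then, as $\delta\to0$, the real solutions with $|y(0)|+\mathcal N_p(w(0))\leq K\delta$ exist for $|t|\leq T$ and satisfy there, uniformly,
$$|y(t)-y(0)|+|\mathcal N_p(w(t))-\mathcal N_p(w(0))|=o(\delta).$$
\end{thm}

\begin{proof}
By Lemma \ref{flow} the system is semilinear, with a locally Lipschitz and tame nonlinearity. So it is locally well posed in each $h^p$, and higher regularity persists. By approximation we may assume that the solution is differentiable in time.

Apply Theorem \ref{nf} with $\rho=\delta^{1/3}$. Let $U$ be the set of real points with $|y|+\mathcal N_p(w)\leq2K\delta$. By (\ref{poly}), a block $F$ satisfies on $U$
\begin{equation}\label{block}
\begin{aligned}
|F|+|X_F^y|&\leq Ce^{-|k|/2}\|F\|_{1,\rho}\,\rho^2(C\rho)^{|\alpha|}(C\rho^2)^d,\\
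\|X_F^w\|_p&\leq Ce^{-|k|/2}\|F\|_{1,\rho}\,\rho\,(C\rho)^{|\alpha|}(C\rho^2)^{d-1}\qquad(d\geq1).
\end{aligned}
\end{equation}
For $F\in\mathcal C$ both bounds are at most $C\delta\|F\|_{1,\rho}$. Hence $\Phi^{\pm1}$ move $(y,w)$ by $o(\delta)$. It is therefore enough to prove the estimate for $N+Z+R$, as long as the solution is in $U$. The estimate itself then prevents an exit from $U$.

Let $R'$ be the sum of $R$ and the blocks of $Z$ with $|k|>\log^2\delta$ or $d>d_0$. By (\ref{block}),
$$|R'|+|X^y_{R'}|+\|X^w_{R'}\|_p\leq C\delta^{d_0/2}\qquad\mbox{on }U.$$
By (\ref{nr1}), the rest $Z'$ of $Z$ is independent of $\theta$. In case (2) fix $d_0\geq6+(p-1)/300$. In both cases $T\delta^{d_0/2}\leq\delta^3$, so
\begin{equation}\label{y}
|y(t)-y(0)|\leq C\delta^3.
\end{equation}

\noindent{\bf Case 1.} Since $\Omega_j\geq c$, there is no term of degree one in $Z'$. By (\ref{block}), its terms of degree at least two sum to $O(\rho\delta^2)$. Thus the conserved energy equals
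$$\omega\cdot y+Z'(y,0)+\tfrac12\mathcal N_1(w)^2+O(\rho\delta^2).$$
The first two terms have bounded derivatives in $y$, so they vary by $O(\delta^3)$ by (\ref{y}). Hence $\mathcal N_1^2$ varies by $o(\delta^2)$.

\noindent{\bf Case 2.} The monomials of $Z'$ with $\ell=0$ commute with $\mathcal N_p^2$. For the others, (\ref{nr2}) and $|D|\leq\delta^{1/6}$ give $3\leq d\leq d_0$ and
$$\prod_{i\geq3}|a_i|\geq c\,\delta^{-1/600},\qquad\mbox{so that}\qquad1\leq CT^{-1}\prod_{i\geq3}|a_i|^{p-1}.$$
The bracket with $\mathcal N_p^2$ multiplies a monomial by $O(|a_1|^{2p-1})$. If $l=\sigma\cdot\ba$, then $|a_1|\leq|l|+d|a_2|$, and so $|a_1|^{2p-1}\leq C(1+|l|)^p|a_1a_2|^p$.

Sum over $a_1,a_2$ by Young's inequality, with the summable kernel $(1+|l|)^pg(l)$. Sum over the other indices by $\sum|a|^{p-1}|w_a|\leq2\|w\|_p$. This gives, on $U$,
$$|\{\mathcal N_p^2,Z'\}|\leq CT^{-1}\|Z\|_{1,\rho}\max_{3\leq d\leq d_0}\rho^{2-d}\delta^d\leq CT^{-1}\delta^3.$$
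The contribution of $R'$ is smaller. So $\mathcal N_p^2$ varies by $O(\delta^3)$ in time $T$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\noindent{\bf Step 1. Put the equation in Hamiltonian form.}

Let $v=u_t$ and $w_{\pm j}=\sqrt{\lambda_j/(2j)}\,(u_j\mp\ii v_j/\lambda_j)$ for all $j\geq1$. Then (\ref{mult}) reads $\dot w_a=\frac\ii a\partial_{-a}H$, with
$$H=\sum_{j\geq1}j\lambda_jw_jw_{-j}+\ve G,\qquad G=-\frac14\int_0^\pi u^4dx,\qquad u_j=\sqrt{\frac j{2\lambda_j}}\,(w_j+w_{-j}).$$
For $j\in J$ substitute $w_{\pm j}=\sqrt{(I_j+y_j)/j}\,e^{\pm\ii\theta_j}$. Suppose that all $|I_j|$ are comparable to $|I|$, and let $r_1=c|I|^{1/2}$ with $c$ small. We claim that
\begin{equation}\label{G}
\tn G_{6,r_1}\leq C|I|,
\end{equation}
with the same bound for the Lipschitz constant in $\xi\in\Pi\subset\ell^\infty$.

Indeed, the coefficients of the quartic form $G$ are bounded, and vanish unless $a_1\pm a_2\pm a_3\pm a_4=0$. So the normal indices $\ba$ of a nonzero term satisfy $W(\ba)\geq g(4\max J)$. The series for $\sqrt{I_j+y_j}$ converges absolutely for $|y_j|\leq|I_j|/2$. Hence $\|G\|_{6,r_1}\leq C|I|^2/r_1^2$. Next,
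$$\Delta_jG=-\frac{3j}{2\pi\lambda_j}\int_0^\pi u^2(1-\cos2jx)\,dx.$$
Here $j/\lambda_j=1+O(j^{-2})$, and $w_aw_b$ occurs in $\int u^2\cos2jx\,dx$ only if $|a|+|b|\geq2j$. So the coefficient of $w_aw_b$ in $\Delta_jG+\frac3{2\pi}\int u^2dx$ is $O(|ab|/j)$. This proves (\ref{G}). The same bounds hold for difference quotients in $\xi$.

Apply Theorem \ref{kam} with $\mathcal O=\Pi$, $r=r_1$, $\gamma=\gamma_1=|\ve|^{1/2}$ and $\kappa=C|\ve|^{1/2}$. Write $\varpi=(\varpi_j)_{j\geq1}$ for the combined vector $(\breve\omega,\breve\Omega)$. On all of $\Pi$,
\begin{equation}\label{asy}
|\varpi_j-j|\leq C_0/j,\qquad\Lip(\varpi_j-\lambda_j)\leq C\kappa/j,\qquad C_0\geq1.
\end{equation}
Also $\breve\Omega_j\geq j/2$, and $|\ell\cdot\breve\Omega|\geq c$ for $1\leq|\ell|\leq2$.

\medskip\noindent{\bf Step 2. Estimate the measure.}

For an integer vector $l\neq0$ with finite support $S$, let $\Lambda(l)=\prod_{j\in S}2j|l_j|$. Then
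$$\sum_l\Lambda(l)^{-2}\leq\prod_{j\geq1}(1+j^{-2})<\infty.$$
Let $\tilde\Pi$ be the set where
\begin{equation}\label{dio}
\dist(l\cdot\varpi,\Z)\geq\gamma_0\Lambda(l)^{-4}
\end{equation}
for all $l\neq0$. We show that $\Meas(\Pi\setminus\tilde\Pi)\leq C\gamma_0$.

Fix $l$ and the $\xi_j$ with $j\notin S$, and put $z=\sum|l_j|/j$. By (\ref{asy}), $l\cdot\varpi$ increases at a rate at least $cz$ in the direction $(\operatorname{sgn}l_j)_{j\in S}$, with $c$ independent of $l$. In the box $\prod_{j\in S}[1/j,2/j]$, the area of a face normal to $e_j$ is $j$ times the volume. Parametrize the lines in this direction by the points where they enter the box. For $h\in\Z$ and $\eta\leq1$ we obtain
$$\Meas\{|l\cdot\varpi+h|\leq\eta\}\leq C\eta z^{-1}\sum_{j\in S}j.$$
At most $C(1+z)$ values of $h$ occur. Both $1/z$ and $\sum_{j\in S}j$ are at most $\Lambda(l)$. So (\ref{dio}) fails for this $l$ on a set of measure at most $C\gamma_0\Lambda(l)^{-2}$, and we sum over $l$.

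\medskip\noindent{\bf Step 3. Remove the dependence on large indices.}

The next lemma is a quantitative form of an argument in \cite{BeG}.

\begin{lem}\label{greedy}
Let $\varpi$ be real with $|\varpi_j-j|\leq C_0/j$, let $0<\gamma_0\leq1\leq C_0$, and put $\Gamma=(4C_0/\gamma_0)^{1/4}$. Let $d\geq1$, $0\leq d'\leq d$, and $l^i=l^{i-1}\pm e_{j_i}$ with $j_1\leq\dots\leq j_{d'}$. If $l^0,\dots,l^{d'}$ all satisfy (\ref{dio}), then
$$\dist(l^{d'}\cdot\varpi,\Z)\geq\big(\Gamma d\Lambda(l^0)\big)^{-4\cdot5^d}.$$
\end{lem}

\begin{proof}
Put $z_i=\Gamma d\Lambda(l^i)$, so that $\dist(l^i\cdot\varpi,\Z)\geq4C_0d\,z_i^{-4}$. Let $i$ be the first index with $2j_{i+1}\geq z_i^4$, or $i=d'$ if there is none. The remaining frequencies change the distance to $\Z$ by at most $2C_0d\,z_i^{-4}$. So the final distance is at least $z_i^{-4}$. For $i'<i$ we have $z_{i'+1}\leq2j_{i'+1}z_{i'}\leq z_{i'}^5$. Hence $z_i\leq z_0^{5^d}$.
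\end{proof}

Let $\xi\in\tilde\Pi$. Taking $l^0=(k,0)$, we get
\begin{equation}\label{strong}
|k\cdot\breve\omega+\ell\cdot\breve\Omega|\geq(C\Gamma d\lk^n)^{-4\cdot5^d}\qquad(k\neq0,\ |\ell|\leq d).
\end{equation}
For $d=2$ the right side is $c\gamma_0^{25}\lk^{-\tau}$. So (\ref{mel}) holds if $\gamma_0=C|\ve|^{1/50}$ with $C$ large, and we make this choice.

For $d=d_0=\lfloor\frac12\log\log(1/\delta)\rfloor$ we have $5^d\leq|\log\delta|^{0.81}$. Then (\ref{strong}) gives (\ref{nr1}) for small $\delta$, and $\delta^{3-d_0/2}\geq\delta^{-\frac15\log\log(1/\delta)}$.

To check (\ref{nr2}), first delete opposite pairs $a,-a$ from $\ba$. This does not increase $\prod_{i\geq3}|a_i|$. If one or two indices remain, the divisor is at least $c$. Otherwise apply Lemma \ref{greedy} with $l^0=\ell(a_3,a_4,\dots)$, adding $a_2$ and then $a_1$. The exponent is $4\cdot5^2=100$. Thus both cases of Theorem \ref{stab} apply.

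\medskip\noindent{\bf Step 4. Return to the original variables.}

Let $\Xi$ be the map $(\theta,y,w)\mapsto(u,v)$. Put $\tilde\Psi=\Xi\circ\Psi\circ\Xi^{-1}$ and $\mathcal T_\xi=\tilde\Psi(\mathcal T_I^0)$. In the variables $(\theta,y/r_1^2,w/r_1)$, the map $\Xi/r_1$ is linear in $w$. It and its local inverse have bounded first and second derivatives. By Lemma \ref{flow}, the derivatives of $\tilde\Psi^{\pm1}$ near the two tori have norm at most $1+C_p\kappa'$ in $X^p$. So these maps enlarge small distances to the tori by at most that factor. Finally,
$$d_p(\Xi(\theta,y,w),\mathcal T_I^0)^2=2\sum_{j\in J}\lambda_j^{2p-1}\big(\sqrt{I_j+y_j}-\sqrt{I_j}\big)^2+\sum_{a\in\mathcal Z}|a|\lambda_{|a|}^{2p-1}|w_a|^2.$$
The last sum agrees with $\mathcal N_p(w)^2$ up to a factor $1+C_p\kappa'$. Theorem \ref{stab} now gives stability with constant $1+C_p\kappa'$, where $\kappa'=C|\ve|^{1/2}$. For $p=1$ and small $\ve$ this is below $2$.\qed

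\section{Proof of Theorem \ref{B}}

In this section $\ve>0$ denotes the size of the actions.

\medskip\noindent{\bf Step 1. Choose directions and boxes.}

The matrix $(4-\delta_{ij})$ has eigenvalues $4n-1$ and $-1$, so $A$ is invertible. Put
$$\beta=\frac4{4n-1}\lambda_J,\qquad\mu(\ell)=\sum_{j\notin J}\frac{\ell_j}{\lambda_j}.$$
By (\ref{twist}), $\sum_{i\in J}A_{ji}I_i=\beta\cdot AI/\lambda_j$ for $j\notin J$. The hypothesis of the theorem gives
\begin{equation}\label{nd}
k+\mu(\ell)\beta\neq0\qquad\mbox{for all }k\neq0\mbox{ and all }\ell.
\end{equation}
Indeed, for $n\geq2$ the vector $\beta$ is not parallel to an integer vector. For $n=1$ the numbers $j^2+m$ are distinct primes of $\mathbb Q[m]$, so the $1/\lambda_j$ are linearly independent over $\mathbb Q$. The set $\{\mu(\ell):|\ell|\leq2\}$ is compact, so $|k+\mu(\ell)\beta|\geq c$ for $k\neq0$, $|\ell|\leq2$.

There is a basis $v_1,\dots,v_n$ of $\R^n$ such that
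\begin{equation}\label{dir}
|(k+\mu(\ell)\beta)\cdot v_i|\geq c|\mu(\ell)|\qquad(k\in\Z^n,\ |\ell|\leq2).
\end{equation}
For $n=1$ take $v_1=1$. For $n\geq2$, every $v\in\Z^n$ with $0<\beta\cdot v\leq1/4$ satisfies (\ref{dir}), because $k\cdot v\in\Z$ and $|\mu(\ell)|\leq2$. One such $v$ exists, since $\beta\cdot\Z^n$ is dense in $\R$. Adding a suitable integer multiple of $v$ to any unit vector gives another. So these vectors span $\R^n$.

A {\it box} is a closed parallelepiped $\mathcal B\subset A\R_+^J$, with edges parallel to the $v_i$, that avoids the finitely many hyperplanes
\begin{equation}\label{hyp}
(k+\mu(\ell)\beta)^\perp,\qquad0<|k|\leq6,\quad\ell=0\mbox{ or }\ell=\pm e_j\mbox{ with }j\leq5\max J.
\end{equation}
Finitely many boxes fill $A\{I\in\R_+^J:|I|<1\}$ up to arbitrarily small measure. So it suffices to fix a box and to prove the conclusion for all $AI$ in a subset of $\ve\mathcal B$ whose relative measure tends to one as $\ve\to0$. One then defines $A\mathcal E$ as the union of these subsets over countably many boxes and small rational $\ve$. Below, $\Meas$ is normalized Lebesgue measure on $\ve\mathcal B$, and constants may depend on $m,J,\mathcal B$.

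\medskip\noindent{\bf Step 2. Prepare the Hamiltonian.}

Use the variables of \S4, with zero multiplier. The parameter is now $\xi=AI$. It ranges over a complex $c\ve$-neighborhood of $\ve\mathcal B$, and $r_1=c\sqrt\ve$. All coefficients below are holomorphic in $\xi$, and orders of magnitude refer to $\tn\cdot$ at radius $r_1$.

Let $H_2$ be the quadratic part of the Hamiltonian. Split the quartic part as $\pm G=\hat G+\bar G+G'$. Here $\hat G$ contains the terms with only normal indices, and $\bar G$ contains the other terms whose indices cancel in opposite pairs. Since $\int\phi_i^2\phi_j^2dx=(2+\delta_{ij})/(2\pi)$,
$$\bar G=\frac12\sum_{\{i,j\}\cap J\neq\emptyset}A_{ij}\,(iw_iw_{-i})(jw_jw_{-j}).$$
The proof of (\ref{G}) applies to $\hat G$, and the formula shows that $\bar G=O(\ve)$. So all three parts are $O(\ve)$.

We use \cite[Lemma 4]{P}: if $m>0$, and nonzero integers with $a_1\pm a_2\pm a_3\pm a_4=0$ do not cancel in opposite pairs, then $|\sum\operatorname{sgn}(a_i)\lambda_{|a_i|}|$ has a positive lower bound that depends only on $m$ and $\min|a_i|$. Hence $\{H_2,\chi\}=-G'$ has a solution $\chi=O(\ve)$. By Lemma \ref{lie}, at $s=5$ and up to a constant,
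$$e^{\ad_\chi}H=N+P_4+G_6+O(\ve^3).$$
Here $N$ has frequencies $\lambda_J+\xi$ and $\lambda_j+\beta\cdot\xi/\lambda_j$. The term $P_4=O(\ve)$ is the part of $\hat G+\bar G$ of weight $4$, and $G_6=\{\pm G-\frac12G',\chi\}=O(\ve^2)$.

Before the action-angle substitution, $G_6$ is a sextic form supported on $a_1\pm\dots\pm a_6=0$. So its monomials of weight $\leq1$ have $|k|\leq6$, and $\ell$ as in (\ref{hyp}). Apart from the constant term, their divisors are at least $c\ve$ in modulus, after shrinking the neighborhood. Indeed, each is either nonzero at $\xi=0$ or equal to $(k+\mu(\ell)\beta)\cdot\xi$ with $k\neq0$. We remove these monomials by a generator $\chi'=O(\ve)$ of weight $\leq1$. At $s=4$ the Hamiltonian becomes $N+P$, with
$$P=P_4+P'+O(\ve^3).$$
The term $P'=O(\ve^2)$ consists of $\{P_4,\chi'\}$ and the rest of $G_6$, so its weights are at least $2$. As a series, $N+P$ depends on $\xi$ but not on $\ve$.

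Take $r=\ve^{1/2}r_1$. By (b), $\tn P_{4,r}\leq C\ve^2$. By Cauchy's estimate, its Lipschitz constant on a smaller $c\ve$-neighborhood $\mathcal O$ is $O(\ve)$. So Theorem \ref{kam} applies with
$$\gamma=\ve^{7/4},\qquad\gamma_1=\ve^{5/4},\qquad\kappa'=2\kappa=C\ve^{1/4}.$$

The map $\xi\mapsto\zeta=\breve\omega(\xi)-\lambda_J$ differs from the identity by $O(\ve^2)$, and the difference has Lipschitz constant $O(\ve^{1/4})$. It is injective, and by the contraction principle it has an inverse on a complex $c\ve$-neighborhood of $\ve\mathcal B$. The inverse is real for real $\zeta$. In the parameter $\zeta$,
\begin{equation}\label{zeta}
\begin{gathered}
\breve\omega=\lambda_J+\zeta,\qquad\breve\Omega_j=\lambda_j+\beta\cdot\zeta/\lambda_j+\tilde\Omega_j(\zeta),\qquad|\tilde\Omega|_*^\gamma\leq C\ve^2,\\
D_{k\ell}(\zeta):=k\cdot\breve\omega+\ell\cdot\breve\Omega=k\cdot\lambda_J+\ell\cdot\lambda+(k+\mu(\ell)\beta)\cdot\zeta+\ell\cdot\tilde\Omega(\zeta).
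\end{gathered}
\end{equation}
These functions are complex differentiable wherever (\ref{mel}) holds. We have $|1/i-1/j|\leq C|1/\lambda_i-1/\lambda_j|$. So (\ref{diff}), applied to differences of values of $\tilde\Omega$, gives the key estimate
\begin{equation}\label{rel}
\Lip(\ell\cdot\tilde\Omega)\leq C\ve^{1/4}|\mu(\ell)|\qquad(|\ell|\leq2).
\end{equation}

\medskip\noindent{\bf Step 3. Estimate the measure of the Melnikov set.}

Let $E_\ve\subset\ve\mathcal B$ be the closed set where (\ref{mel}) holds with the larger constant $\ve^{5/3}$. The conditions with $k=0$ always hold. Fix $k\neq0$. For $|\ell|\leq2$ and any $h\in\Z$, Step 1 and (\ref{rel}) give
$$\Meas\{|D_{k\ell}+h|\leq\eta\}\leq C\eta/\ve\qquad(\eta>0).$$

Take $\eta=\ve^{5/3}\lk^{-\tau}$. Apart from the vectors $e_i-e_j$, at most $C|k|^2$ vectors $\ell$ can have $|D_{k\ell}|\leq\eta$. For $\ell=e_i-e_j$ this requires $|i-j|\leq C|k|$. At most $C|k|\eta^{-1/3}$ such pairs have $\min(i,j)\leq\eta^{-1/3}$. For the other pairs, (\ref{diff}) gives
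$$|\breve\Omega_i-\breve\Omega_j-(i-j)|\leq C|k|\eta^{2/3}.$$
So their resonant sets lie in the slabs $|k\cdot\breve\omega+h|\leq C|k|\eta^{2/3}$, $|h|\leq C|k|$. Summing, we find
\begin{equation}\label{E}
\Meas(\ve\mathcal B\setminus E_\ve)\leq C\ve^{-1}\sum_{k\neq0}|k|^2(\ve^{5/3}\lk^{-\tau})^{2/3}\leq C\ve^{1/9}.
\end{equation}
In the same way, the conditions with $|\ell|=1$ and constant $\gamma_1$ fail on a set of measure $O(\ve^{1/4})$.

\medskip\noindent{\bf Step 4. Prove uniqueness along lines.}

For $k\neq0$, any $\ell$ and $h\in\Z$, let
$$Y^\ve_{k\ell h}=\{\zeta\in E_\ve:D_{k\ell}(\zeta)+h=0\}.$$

\begin{lem}\label{line}
Let $\mathcal L$ be a segment that crosses $\ve\mathcal B$ parallel to an edge. If $Y^\ve_{k\ell h}\cap\mathcal L$ has positive length, then it equals $E_\ve\cap\mathcal L$. The smallness required of $\ve$ is independent of $k,\ell,h$.
\end{lem}

\begin{proof}
Write $\mathcal L=\{\zeta_0+\ve tv:0\leq t\leq1\}$, where $v$ is an edge vector of $\mathcal B$. Let $S\subset[0,1]$ be the closed set that corresponds to $E_\ve$. For a small fixed $c_1$, the frequencies are defined for $t$ in the closure of
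$$U=\{t\in\mathbb C:\ 0<\operatorname{Re}t<1,\ c_1\dist(\operatorname{Re}t,S)<\operatorname{Im}t<2c_1\}.$$
This is a Jordan domain with rectifiable boundary, and $S\subset\partial U$.

Let $t\in U$, and let $t_0\in S$ be nearest to $\operatorname{Re}t$. Then $|t-t_0|\leq C\operatorname{Im}t$. Consider any divisor $D=D_{k'\ell'}$ with $|\ell'|\leq2$, as a function of $t$. Put $b=\ve(k'+\mu(\ell')\beta)\cdot v\in\R$. By (\ref{dir}) and (\ref{rel}),
$$|D(t)-D(t_0)-b(t-t_0)|\leq C\ve^{1/4}|b|\,|t-t_0|.$$
Since $D(t_0)$ is real, $|D(t)|\geq|\operatorname{Im}D(t)|\geq\frac12|b|\operatorname{Im}t$. Therefore
$$|D(t_0)|\leq|D(t)|+2|b|\,|t-t_0|\leq C|D(t)|.$$
So (\ref{mel}) holds throughout $U$, with constant $\ve^{5/3}/C\geq\gamma$.

It follows that $D_{k\ell}+h$ is holomorphic in $U$. It is continuous on $\bar U$. By the Riesz--Privalov theorem \cite{Ko}, such a function on a Jordan domain with rectifiable boundary vanishes identically if it vanishes on a boundary set of positive length. Hence it vanishes on all of $S$.
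\end{proof}

\noindent{\bf Step 5. Exclude exact resonances of all orders.}

\begin{lem}\label{exact}
The union $Y^\ve$ of all the sets $Y^\ve_{k\ell h}$ has measure $O(\ve^{1/9})$.
\end{lem}

\begin{proof}
Identify $\ve\mathcal B$ with $[0,1]^n$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\operatorname{Var}f\leq\sum_i\int\operatorname{Var}_if$, where $\operatorname{Var}_i$ is the variance in the $i$-th variable alone.

Let $f$ be the indicator of a finite union $Y$ of sets $Y^\ve_{k\ell h}$. By Lemma \ref{line}, on each coordinate segment $Y$ is null or coincides with $E_\ve$. So $\operatorname{Var}_if$ is at most the relative length of the complement of $E_\ve$ in that segment. By (\ref{E}), $\Meas Y\,(1-\Meas Y)\leq C\ve^{1/9}$. Thus
$$\Meas Y\leq C_2\ve^{1/9}\qquad\mbox{or}\qquad\Meas Y\geq1-C_2\ve^{1/9}.$$
Call $Y$ small or large accordingly. The constant $C_2$ does not depend on $Y$.

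Suppose that some $Y^\ve_{k\ell h}$ is large. Fix $\vartheta<1$ so that $\mathcal B\cap\vartheta\mathcal B$ has at least $3/4$ of the volume of $\mathcal B$. On $E_\ve\cap E_{\vartheta\ve}$ the frequencies constructed at the two scales agree. Indeed, for such $\zeta$ the point $\xi=\zeta+O(\ve^2)$ of scale $\ve$ lies in both parameter domains, and we apply Theorem \ref{kam}(3) and the injectivity of $\xi\mapsto\zeta$. Hence
$$Y^{\vartheta\ve}_{k\ell h}\supset Y^\ve_{k\ell h}\cap E_{\vartheta\ve}.$$
This set fills at least half of $\vartheta\ve\mathcal B$, so $Y^{\vartheta\ve}_{k\ell h}$ is large. By induction it is large at every scale $\ve_\nu=\vartheta^\nu\ve$. By (\ref{zeta}), a fixed affine function with gradient $k+\mu(\ell)\beta$ is then $O(|\ell|\ve_\nu^2)$ on half of $\ve_\nu\mathcal B$, for every $\nu$. This contradicts (\ref{nd}).

So every $Y^\ve_{k\ell h}$ is small. A union of two small sets has measure at most $2C_2\ve^{1/9}$. It is not large, and hence it is small. By induction all finite unions are small, and the lemma follows by monotone convergence.
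\end{proof}

\noindent{\bf Step 6. Verify the non-resonance condition.}

Fix $d\geq1$ and let $|\ell|\leq d$. First let $|k|\geq C_3d$, with $C_3$ large. Then $|k+\mu(\ell)\beta|\geq|k|/2$, which dominates $\Lip(\ell\cdot\tilde\Omega)\leq C\ve^{1/4}d$. So $\Meas\{|D_{k\ell}+h|\leq\eta\}\leq C\eta/(\ve|k|)$. For $\eta\leq1$, at most $C|k|$ values of $h$ occur. Hence
$$\Meas\{\dist(D_{k\ell},\Z)\leq\eta\}\leq C\eta/\ve.$$
Since $\sum\Lambda(l)^{-4}<\infty$, for almost every $\zeta$ all these $l=(k,\ell)$ satisfy (\ref{dio}), with some $\gamma_0=\gamma_0(\zeta,d)>0$. Lemma \ref{greedy} then gives (\ref{strong}) for $|k|\geq C_3d$.

Now let $0<|k|<C_3d$ and $\zeta\in E_\ve\setminus Y^\ve$. Since $\breve\Omega_j-j\to0$, the set $\{D_{k\ell}(\zeta)\bmod1:|\ell|\leq d\}$ is compact in $\R/\Z$. It does not contain $0$. So these divisors have a positive lower bound.

Thus, for almost every $\zeta\in E_\ve\setminus Y^\ve$ and every fixed $d_0$, condition (\ref{nr1}) holds for small $\delta$. Remove also the points where the conditions with constant $\gamma_1$ fail. What remains has measure $1-O(\ve^{1/9})$. At each remaining point, Theorem \ref{stab}(1) applies with any fixed $d_0\geq2\mathcal M+6$.

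The map $X^1_\chi\circ X^1_{\chi'}\circ\Psi$ is a transformation of size $O(\ve^{1/4})$ at radius $r_1$. As in Step 4 of \S4, the torus is stable in $X^1$ for time $\delta^{-\mathcal M}$, with constant $1+C\ve^{1/4}<2$. Its frequency is $\lambda_J+\zeta$. With $I=A^{-1}\zeta$, it lies within $C\ve^{3/4}\leq|I|^{2/3}$ of $\mathcal T_I^0$.\qed

\section{Appendix: Properties of the norms}

\begin{lem}\label{bracket}
For $s\geq0$ and $\sigma,\sigma'>0$,
$$\|\{F,G\}\|_{s,r}\leq\frac{C(n)}{\sigma\sigma'}\|F\|_{s+\sigma,r}\|G\|_{s+\sigma',r}.$$
The same holds for $\tn\cdot$ and $\tn\cdot^\gamma$.
\end{lem}

\begin{proof}
We have $g(l)g(l')\leq g(l+l')$ and $g*g\leq Cg$ on $\Z$. Since $g$ is even,
$$W(\ba)W(\bb)+\sum_cW(\ba,c)W(\bb,c)\leq CW(\ba,\bb).$$
Symmetrization preserves bounds by $W$ and $V$. So the norm of the bracket of two blocks is at most $C(|k|+q)(|k'|+q')$ times the product of their norms. The first claim follows from $te^{-\sigma t}\leq1/\sigma$.

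For $\tn\cdot$ use the identity
\begin{equation}\label{leib}
\Delta_j\{F,G\}=\{\Delta_jF,G\}+\{F,\Delta_jG\}+\{\partial_jF,\partial_{-j}G\}+\{\partial_{-j}F,\partial_jG\}.
\end{equation}
Let $\ba,\bb$ have lengths $d,d'$. Since $W(\bb)+\sum_cW(\bb,c)\leq C2^{d'}$,
$$V(\ba)W(\bb)+\sum_c|c|^{-1}V(\ba,c)W(\bb,c)\leq CV(\ba,\bb).$$
Hence $|\{f,G\}|_{s,r}\leq C(\sigma\sigma')^{-1}|f|_{s+\sigma,r}\|G\|_{s+\sigma',r}$. With $f=\Delta_iF-\Delta_jF$ this handles the first term of (\ref{leib}), and the second is symmetric.

The last two terms are themselves $O(1/j)$. Indeed, if $l=\pm a_1\pm\dots\pm a_d\pm j\pm c$, then $j\leq2|c|(1+|l|)\prod2|a_i|$, and similarly without $c$. Since $(1+|l|)g(l)$ is summable,
$$W(\ba,j)+\sum_c|c|^{-1}W(\ba,j,c)\leq Cj^{-1}2^{-d}V(\ba).$$
Also $W(\bb,j)$ and $W(\bb,j,c)$ are at most $4\cdot2^{-d'}V(\bb)$. The factors $2^{-d},2^{-d'}$ absorb the factors produced by $\partial_{\pm j}$. Therefore
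$$|\{\partial_{\pm j}F,\partial_{\mp j}G\}|_{s,r}\leq\frac C{j\sigma\sigma'}\|F\|_{s+\sigma,r}\|G\|_{s+\sigma',r}.$$
The Lipschitz version follows by bilinearity.
\end{proof}

\begin{lem}\label{lie}
For each of these three norms and $l\geq1$,
$$\frac1{l!}\|\ad_\chi^lF\|_{s,r}\leq\big(C\sigma^{-2}\|\chi\|_{s+\sigma,r}\big)^l\|F\|_{s+\sigma,r}.$$
\end{lem}

\begin{proof}
Descend from $s+\sigma/2$ to $s$ in $l$ equal steps. At each step use Lemma \ref{bracket} with losses $\sigma/(2l)$ and $\sigma/2$. Then use $l^l\leq e^ll!$.
\end{proof}

Let $\mathcal D_t=\{|\operatorname{Im}\theta|<t,\ |y|<tr^2,\ \|w\|_1<tr\}$ and $|(\theta,y,w)|_p=|\theta|+|y|/r^2+\|w\|_p/r$.

\begin{lem}\label{flow}
Let $p\geq1$. If $f=\sum_{\ba\in\mathcal Z^d}f_\ba w_{a_1}\cdots w_{a_d}$ with $|f_\ba|\leq W(\ba)$, then
\begin{equation}\label{poly}
|f|\leq(4\|w\|_1)^d,\qquad\|\nabla f\|_p\leq
\begin{cases}C_p,&d=1,\\ C_p(8\|w\|_1)^{d-2}\|w\|_p,&d\geq2.\end{cases}
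\end{equation}
Consequently $|X_F|_p\leq C_p\|F\|_{1,r}(1+\|w\|_p/r)$ on $\mathcal D_{1/8}$.

If $\kappa$ is small in terms of $n$ only, a transformation $\Psi$ of size $\kappa$ at radius $r$ and its inverse are defined and symplectic on $\mathcal D_{1/16}$. They are analytic in every $h^p$, and
$$|\Psi^{\pm1}-id|_p+|D\Psi^{\pm1}-Id|_p\leq C_p\kappa(1+\|w\|_p/r),$$
where the second term is the operator norm.
\end{lem}

\begin{proof}
Let $\hat w_a=|w_a|+|w_{-a}|$, extended by zero to $\Z$. Then $\|\hat w\|_{\ell^1}\leq4\|w\|_1$, and
$$|f|\leq(g*\hat w^{*d})(0),\qquad|\partial_af|\leq2d\,(g*\hat w^{*(d-1)})(a).$$
For $d\geq2$, Young's inequality gives $\|\nabla f\|_p\leq C_pd^{p+2}(4\|w\|_1)^{d-2}\|w\|_p$. This proves (\ref{poly}), and summing over the blocks bounds $X_F$.

By the case $p=1$, finite compositions of the flows, forward or backward, that start in $\mathcal D_{1/10}$ stay in $\mathcal D_{1/8}$. The bound on $X_F$ is affine in $\|w\|_p$. So for every $p$, Gronwall's inequality bounds their displacement by $(e^{C_p\kappa}-1)(1+\|w\|_p/r)$. Cauchy's estimate then bounds their derivatives on $\mathcal D_{1/12}$. With these uniform bounds, the summability of $\|\chi_\nu\|_{1,r}$ gives convergence of the compositions and their inverses on $\mathcal D_{1/16}$, uniformly on bounded subsets of $h^p$.
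\end{proof}

\end{document}
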